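\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}[thm]{Note}

\def\ind{{\mathrm{ind}}}
\def\Irr{{\mathrm{Irr}}}
\def\Tr{{\mathrm{Tr}}}
\def\e{{\epsilon}}
\def\l{{\lambda}}
\def\L{{\Lambda}}

\begin{document}

\title[Normal subgroups of odd index in M-groups]
{A monomial group with a non-monomial normal subgroup of index three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an M-group of order $2^{104}\cdot 3^{12}\cdot 7^6$ having a
normal subgroup of index 3 that is not an M-group. This gives a negative
answer to the odd index case of Dornhoff's question, which was left open by
the example of Dade and van der Waall. The irreducible characters are
analyzed by Clifford theory with respect to normal abelian subgroups. Whether
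they are monomial is decided by the invariant Lagrangians of a hermitian
space over the field with 64 elements. No machine computation is involved.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. An irreducible complex character of $G$ is
monomial if it is induced from a linear character of a subgroup, and $G$ is
an M-group if all of its irreducible characters are monomial. This property
passes to factor groups, but not to subgroups. Dornhoff \cite{Do} and Seitz
\cite{Se} proved that it does pass to normal Hall subgroups, and in 1967
Dornhoff asked whether every normal subgroup $N$ of an M-group $G$ is an
M-group. Dade \cite{D1} and van der Waall \cite{vW} showed that this is not
so: there is an M-group of order $2^9\cdot 7$ with a normal subgroup of
index 2 that is not an M-group.

In that example $|N|$ and $[G:N]$ are both even, and the prime 2 is
indispensable. Dornhoff's question has therefore stayed open under either of
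two hypotheses, that $[G:N]$ be odd or that $|N|$ be odd; see the
introduction of \cite{L2}, and also \cite{BK}.

The purpose of this paper is to settle the case of odd index. The answer is
negative: {\it there is an M-group $G$ of order
$2^{104}\cdot 3^{12}\cdot 7^6$ with a normal subgroup $N$ of index $3$ that
is not an M-group}. Our $N$ has even order. Thus the case of normal subgroups
of odd order, and in particular that of M-groups of odd order, is not decided
here.

We take our method from the work of Herman and Szechtman \cite{HS} on Weil
representations of unitary groups over finite local rings. They pass from a
hermitian form to a Heisenberg group, observe that an invariant subspace equal
to its own orthogonal complement makes the Weil representation monomial, and
then apply Clifford theory to a normal abelian subgroup. In their setting the
ring supplies such a subspace for the whole group. We work in characteristic
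2 and choose the hermitian space so that it has such a subspace, a Lagrangian,
for some subgroups and not for others.

The difficulty peculiar to odd index is that the non-monomial characters of
$N$ must all be repaired by one automorphism of order 3. We achieve this in
two steps. First we build a group $\Delta$ mapping onto $D\times S$, where $D$
is the dihedral group of order 8 acting on $F_3^2$ and $S=C_3\times C_3$. Each
of two generators of $S$ imposes a condition on the subgroup from which a
monomial character can be induced. Either condition can be met by itself, but
to meet both we need the help of a reflection in $D$. Thus the preimage of $S$
is not an M-group, yet it becomes one if $S$ is made smaller or a reflection
is adjoined. Secondly, we let $D\times S$ act on a 3-group $R$ so that every
$S$-invariant linear character of $R$ is fixed by a reflection, while some
$S$-invariant non-linear character is not. As a result, all non-monomial
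characters of $N=R\rtimes\Delta$ are non-trivial on one central subgroup of
order 3, and a central automorphism of $N$ takes care of them.

The earlier results on Dornhoff's question under oddness hypotheses point the
other way. Isaacs \cite{I2} proved that the primitive characters of a
subnormal subgroup of odd index in an M-group are linear. Dade \cite{D2}
proved that the restriction to a normal subgroup of a monomial irreducible
character of odd prime power degree of a solvable group has monomial
constituents. Positive answers for special classes of groups were obtained by
Parks \cite{P} and Gunter \cite{Gu}, and by Loukaki \cite{L1} for all M-groups
of odd order $p^aq^b$; see also Lewis \cite{Le}. The relation between
invariant Lagrangians and monomial characters is a basic tool in this
literature, and is much older than \cite{HS}. We also borrow two devices from
it. The identification of two central involutions in \S\ref{secdelta}, together
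with the use of a dihedral group of order 14 on $F_8\oplus F_8$, comes from
\cite{D1} and \cite{vW}. The last step, in \S\ref{secfinal}, is modelled on
those papers and on an example of Berger reported in \cite{D2}.

Here is the plan of the paper. \S\ref{secmon} collects what we need from
Clifford theory. \S\ref{secweil} sets up Weil characters in characteristic 2
and gives a condition for them to be monomial. \S\ref{secherm} introduces a
hermitian space over $F_{64}$ and studies its invariant Lagrangians.
\S\ref{secdelta} defines $\Delta$, and \S\ref{secsub} decides which of the
relevant subgroups of $\Delta$ are M-groups. \S\ref{secN} constructs $N$ and
locates its non-monomial characters. Finally, \S\ref{secfinal} imbeds $N$ in an
M-group as a normal subgroup of index 3.

\section{Monomial characters and normal abelian subgroups}
\label{secmon}

All groups are finite,$F_q$ is the field with $q$ elements, and $\zeta$ is a primitive complex cube
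root of unity. Our reference for character theory is \cite{I1}, in particular
for the Clifford correspondence (Theorem 6.11) and Gallagher's theorem
(Corollary 6.17).

Two standard facts will be used freely. First, if $\chi=\ind_M^G\nu$ is
irreducible and $\nu$ is linear, then $M$ contains $\ker\chi$ and $Z(G)$, and
the restriction of $\chi$ to $Z(G)$ is a multiple of that of $\nu$. Hence an
irreducible character of a factor group of $G$ is monomial if and only if it is
monomial as a character of $G$. Secondly, a group having a normal abelian
subgroup with nilpotent quotient is an M-group (\cite{I1}, Theorems 6.22 and
6.23), and therefore so are all of its subgroups.

\begin{lem}
\label{free}
Let $A$ be a normal abelian subgroup of $G$. Suppose that the restriction of
$\chi\in\Irr(G)$ to $A$ is multiplicity free. Then $\chi$ is induced from a
linear character of a subgroup containing $A$.
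\end{lem}

\noindent{\it Proof.} The degree of the Clifford correspondent of $\chi$ over
a constituent $\l\in\Irr(A)$ is the multiplicity of $\l$ in $\chi$, which
is 1.\qed

\medskip

The next result is well known (compare \cite{I1}, Problem 6.11).

\begin{lem}
\label{cliff}
Let $A$ be a normal abelian subgroup of $G$, let $\l\in\Irr(A)$, and let $I$
be its stabilizer in $G$. Suppose that $\l$ extends to a linear character
$\hat\l$ of $I$. Then $\tau\mapsto\ind_I^G(\hat\l\tau)$ is a bijection from
$\Irr(I/A)$ onto the set of irreducible characters of $G$ lying over $\l$.
Moreover, $\tau$ is monomial if and only if its image is.
\end{lem}

\noindent{\it Proof.} The first assertion combines Gallagher's theorem with
the Clifford correspondence. It is clear that $\chi=\ind_I^G(\hat\l\tau)$ is
monomial if $\tau$ is.

Suppose conversely that $\chi=\ind_M^G\nu$ with $\nu$ linear. The irreducible
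character $\ind_M^{MA}\nu$ restricts to $A$ as the character induced from
$\nu|_{M\cap A}$, which is multiplicity free because $A$ is abelian. By Lemma
\ref{free} we may therefore assume that $A\subseteq M$. After a conjugation we
may also assume that $\nu|_A=\l$. Then $M\subseteq I$, and $\ind_M^I\nu$ is the
Clifford correspondent $\hat\l\tau$ of $\chi$. Thus $\tau$ is monomial.\qed

\begin{cor}
\label{little}
Let $A$ be abelian. If the stabilizer in $\Gamma$ of every $\l\in\Irr(A)$ is
an M-group, then $A\rtimes\Gamma$ is an M-group.
\end{cor}

\noindent{\it Proof.} Each $\l$ extends to its stabilizer
$A\rtimes\Gamma_\l$, trivially on $\Gamma_\l$.\qed

\begin{lem}
\label{twist}
Let $T$ be an irreducible representation of $G$ with character $\psi$. Let
$p$ be a prime, $\mu:G\to F_p^+$ an epimorphism, and $\varrho$ a primitive
$p$-th root of unity. Suppose there is $k\in G$ such that
$$
T(k)T(g)T(k)^{-1}=\varrho^{\mu(g)}T(g),\quad g\in G.
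$$
Then $\psi$ is induced from an irreducible character of $\ker\mu$.
\end{lem}

\noindent{\it Proof.} Taking traces, we see that $\psi$ vanishes outside
$\ker\mu$. Its restriction to $\ker\mu$ thus has norm $p$ and is reducible.
As $\ker\mu$ is normal of prime index, the result follows from \cite{I1},
Corollary 6.19.\qed

\section{Schr\"odinger and Weil characters in characteristic two}
\label{secweil}

Let $V$ be a finite vector space over $F_p$ and let $f:V\times V\to F_p$ be
bilinear. As in \cite{HS}, \S2, the Heisenberg group $H(f)$ is the set
$F_p\times V$ with multiplication
$$
(a,u)(b,v)=(a+b+f(u,v),u+v).
$$
We have
\begin{equation}
\label{conj}
(a,u)(b,v)(a,u)^{-1}=(b+f(u,v)-f(v,u),v).
\end{equation}
A group that acts linearly on $V$ and preserves $f$ acts on $H(f)$ by
${}^g(a,v)=(a,gv)$.

The results of \cite{HS} are for odd $p$. The goal of this section is to prove
the two statements that we need for $p=2$. Assume then that $p=2$ and that the
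alternating form
$$
\langle u,v\rangle=f(u,v)+f(v,u)
$$
is non-degenerate. Write $E=H(f)$ and $\e=(1,0)$. A Lagrangian is a subspace
$L$ of $V$ equal to its orthogonal complement relative to
$\langle\,,\rangle$. Equivalently, $L$ is totally isotropic and
$|L|=|V|^{1/2}$.

Given a Lagrangian $L$, the set $A_L=F_2\times L$ is a normal abelian subgroup
of $E$. By (\ref{conj}), $E/A_L$ permutes regularly the $|L|$ linear
characters $\rho$ of $A_L$ with $\rho(\e)=-1$. It follows that $E$ has exactly
one irreducible character $\eta$ whose kernel does not contain $\e$. This is
the Schr\"odinger character. It has degree $|V|^{1/2}$, it is induced from each
such $\rho$, and its restriction to $A_L$ is multiplicity free.

Let $\L$ be a group acting linearly on $V$ and preserving $f$. By a Weil
character we mean an extension of $\eta$ to $E\rtimes\L$. G\'erardin \cite{Ge}
constructed Weil characters for the finite unitary groups. As our groups will
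contain semilinear maps, we give a direct criterion for existence.

\begin{prop}
\label{exist}
Let $P$ be a Sylow $2$-subgroup of $\L$. Suppose that $P$ normalizes a subgroup
$Q$ of odd prime power order having no non-zero fixed points in $V$, and that
$QP$ stabilizes a Lagrangian $L$. Then $E\rtimes\L$ has a Weil character.
\end{prop}

\noindent{\it Proof.} The number of $\rho\in\Irr(A_L)$ with $\rho(\e)=-1$ is a
power of 2, so $Q$ fixes one of them. The quotient of two fixed ones is a
$Q$-invariant character of $L=[L,Q]$, and so is trivial. Thus $Q$ fixes exactly
one $\rho$, which must also be fixed by $P$. We extend $\rho$ to a linear
character of $A_L\rtimes P$ and induce it to $E\rtimes P$. The result is an
extension of $\eta$.

If $P_1$ is a Sylow subgroup of $\L$ of odd order, then $\eta$ extends to
$E\rtimes P_1$ by \cite{I1}, Corollary 8.16. Hence $\eta$ extends to
$E\rtimes\L$ by \cite{I1}, Corollary 11.31.\qed

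\begin{thm}
\label{weil}
Let $\Omega$ be a Weil character of $E\rtimes\L$.

(a) The irreducible characters of $E\rtimes\L$ whose kernel does not contain
$\e$ are the products $\Omega\psi$, where $\psi\in\Irr(\L)$.

(b) Suppose that $\psi\in\Irr(\L)$ is induced from an M-subgroup of $\L$ that
stabilizes a Lagrangian. Then $\Omega\psi$ is monomial.
\end{thm}

\noindent{\it Proof.} (a) This is Gallagher's theorem.

(b) We have $\psi=\ind_{\L_0}^\L\nu$, where $\nu$ is linear and $\L_0$
stabilizes a Lagrangian $L$. Then $\Omega\psi$ is induced from the character
$\Omega|_{E\L_0}\,\nu$ of $E\L_0$. The latter restricts to $\eta$ on $E$. It is
therefore irreducible, and multiplicity free on the normal abelian subgroup
$A_L$ of $E\L_0$. Now apply Lemma \ref{free}.\qed

\section{Invariant Lagrangians in a hermitian space over $F_{64}$}
\label{secherm}

For the rest of the paper $K=F_{64}$, with involution $\overline{x}=x^8$ and
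absolute trace $\Tr:K\to F_2$. Note that $\Tr$ vanishes on the fixed field
$F_8$. We fix $\omega\in K^\times$ of order 3, so that
$\omega\overline\omega=1=\omega+\overline\omega$ and $\omega^4=\omega$.

Let $Y=F_2^3$, and for $y\in Y$ set $y^*=y+(1,1,1)$. Let $V_0$ be the
$K$-space with basis $e_y$, $y\in Y$, and non-degenerate hermitian form
$$
h\Big(\sum x_ye_y,\sum x'_ye_y\Big)=\sum_{y\in Y}\overline{x_y}\,x'_{y^*}.
$$
We view $V_0$ as an $F_2$-space of dimension 48 with the bilinear form
$$
f_0(u,v)=\Tr(\omega h(u,v)).
$$
The associated alternating form is
$$
\langle u,v\rangle=\Tr\big(\omega h(u,v)+\overline\omega h(u,v)\big)
=\Tr(h(u,v)),
$$
which is non-degenerate.

Let $Q_0=F_8^\times\times F_8^\times\times F_8^\times\cong C_7^3$. For
$y\in Y$ and $q=(q_1,q_2,q_3)\in Q_0$ set
$$
\kappa_y(q)=\prod_{j=1}^3 q_j^{(-1)^{y_j}}.
$$
We define $F_2$-linear maps $q$, $\tau_w$, $\sigma$, $\varphi$ of $V_0$, for
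$q\in Q_0$ and $w\in Y$, by
$$
q(xe_y)=\kappa_y(q)xe_y,\quad \tau_w(xe_y)=xe_{y+w},\quad
\sigma(xe_y)=\omega xe_y,\quad \varphi(xe_y)=x^4e_y.
$$
Since $\overline{\kappa_y(q)}=\kappa_y(q)=\kappa_{y^*}(q)^{-1}$, each $q$
preserves $h$. So do $\tau_w$ and $\sigma$. The map $\varphi$ raises the values
of $h$ to the fourth power. Hence all these maps preserve $f_0$.

The maps $\sigma$ and $\varphi$ have order 3, and commute with each other and
with every $\tau_w$. Moreover, $\sigma$ centralizes $Q_0$, conjugation by
$\varphi$ sends $q$ to $q^4$, and conjugation by $\tau_w$ inverts those
coordinates $q_j$ for which $w_j=1$ and fixes the others.

\begin{lem}
\label{lag}
(a) For each $j\in\{1,2,3\}$ there is a Lagrangian of $V_0$ stable under
$Q_0$, $\sigma$, $\varphi$ and all $\tau_w$ with $w_j=0$.

(b) For each integer $n$ there is a Lagrangian of $V_0$ stable under $Q_0$,
$\sigma^n\varphi$ and all $\tau_w$.

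(c) No non-zero totally isotropic $F_2$-subspace of $V_0$ is stable under
$Q_0$, $\sigma$ and $\tau_{(1,1,1)}$.
\end{lem}

\noindent{\it Proof.} (a) Take the $K$-span of the $e_y$ with $y_j=0$.

(b) As 9 divides 63, there is $c\in K^\times$ such that $c^3=\omega^{-n}$.
Then $c\overline c=c^9=1$. Let $L$ be the $F_8$-span of the vectors $ce_y$,
$y\in Y$. On $L$ the form $h$ takes values in $F_8$, so $L$ is totally
isotropic. It has half the dimension of $V_0$ and is stable under $Q_0$ and
all $\tau_w$. Finally, for $x\in F_8$ we have
$$
\sigma^n\varphi(cxe_y)=\omega^nc^4x^4e_y=cx^4e_y\in L.
$$

(c) The group $Q_0\times\langle\sigma\rangle$ acts on $Ke_y$ through all the
21st roots of unity in $K$, which generate $K$ as a ring. Thus $Ke_y$ is an
irreducible module for this group over $F_2$. If $Ke_y$ and $Ke_{y'}$ are
isomorphic, then $\kappa_{y'}=\kappa_y^{2^n}$ for some $n$. Since $-1$ is not a
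power of 2 modulo 7, this forces $y'=y$. Hence $V_0$ is a direct sum of
pairwise non-isomorphic irreducible modules $Ke_y$, and every non-zero
submodule contains one of them. If the submodule is also stable under
$\tau_{(1,1,1)}$, then it contains both $Ke_y$ and $Ke_{y^*}$, and these are
not orthogonal.\qed

\section{The group $\Delta$}
\label{secdelta}

Let $D$ be the group of the eight signed permutation matrices of size 2 over
$F_3$, and let $\iota\in D$ be minus the identity. We define homomorphisms
$\delta_1,\delta_2:D\to F_2^+$ as follows. The product of the non-zero entries
of $d$ is $(-1)^{\delta_1(d)}$, and $\delta_2(d)=0$ precisely when $d$ is
diagonal. The reflections in $D$ are
$$
\pm\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad
\pm\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
On these $(\delta_1,\delta_2)$ takes the values $(1,0)$ and $(0,1)$,
respectively.

Let $P$ be the set of all $g=(c,a_1,a_2,b_1,b_2,d)\in F_2^5\times D$. We
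multiply $g$ by $g'$ coordinatewise, except that the first coordinate of $gg'$
is
$$
c+c'+\delta_1(d)a_1'+\delta_2(d)a_2'+b_1b_2'.
$$
The added term is a homomorphism in each variable, so $P$ is a group, of order
$2^8$. We regard $a_1,a_2,b_1,b_2$ and $d$ as homomorphisms defined on $P$, and
identify $D$ with the subgroup where the first five coordinates vanish. Let
$\e',u_1,u_2,v_1,v_2$ be the elements whose only non-trivial coordinate is,
respectively, $c,a_1,a_2,b_1,b_2$. Then $\e'$ and $\iota$ are central in $P$.

For $i\in\{1,2\}$ we write $i'=3-i$. The following relations, in which
$g\in P$ and $t\in D$, are immediate from the definition:
\begin{align}
\label{relv} v_{i'}\,g\,v_{i'}^{-1}&=(\e')^{b_i(g)}g,\\
\label{relu} u_i\,g\,u_i^{-1}&=(\e')^{\delta_i(d(g))}g,\\
\label{relt} t\,g\,t^{-1}&=(\e')^{\delta_1(t)a_1(g)+\delta_2(t)a_2(g)}\,
\iota^{\,n(t,g)}g.
\end{align}
Here $n(t,g)$ is 0 if $t$ commutes with $d(g)$ and is 1 otherwise. We define
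homomorphisms $\pi_1,\pi_2:P\to Y$ by
$$
\pi_i(g)=(a_1(g),a_2(g),b_i(g)).
$$

Let $S=\langle s_1\rangle\times\langle s_2\rangle\cong C_3\times C_3$. Let
$Q_1,Q_2$ be two copies of $Q_0$, and set $Q=Q_1\times Q_2$. We make
$P\times S$ act on $Q_i$ thus: $g\in P$ inverts those coordinates $q_j$ for
which $\pi_i(g)_j=1$ and fixes the others, $s_i$ acts trivially, and $s_{i'}$
acts by $q\mapsto q^4$. Set
$$
\L=Q\rtimes(P\times S).
$$
Every subgroup of $\L$ is an M-group, as $Q$ is abelian and $P\times S$ is
nilpotent.

From now on $V=V_1\oplus V_2$ is the orthogonal sum of two copies of $V_0$,
with the form $f=f_0\oplus f_0$, and $E=H(f)$. We let $\L$ act on $V_i$
according to the table
$$
\begin{array}{c|ccccc}
\text{element of }\L & q\in Q_i & q\in Q_{i'} & g\in P & s_i & s_{i'}\\ \hline
\text{map of }V_i & q & 1 & \tau_{\pi_i(g)} & \sigma & \varphi
\end{array}
$$
The relations recorded before Lemma \ref{lag} show that this is an action, and
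it preserves $f$. The element $\e'$ is central in $\L$ and acts trivially on
$V$.

The group $Q$ has no non-zero fixed points in $V$, and $QP$ stabilizes a
Lagrangian by Lemma \ref{lag}(b). Applying Proposition \ref{exist} to
$\L/\langle\e'\rangle$, we obtain a Weil character $\Omega$ of $E\rtimes\L$
with $\e'$ in its kernel. It has degree $2^{48}$, and it stays fixed for the
rest of the paper.

Both $\e$ and $\e'$ are central involutions of $E\rtimes\L$. We set
$$
\Delta=(E\rtimes\L)/\langle\e\e'\rangle,
$$
a group of order $2^{104}\cdot 3^2\cdot 7^6$. The map $d:P\to D$ and the
identity of $S$ induce epimorphisms from $\L$ and $\Delta$ onto $D\times S$.
As $|D|$ and $|S|$ are coprime, every subgroup of $D\times S$ has the form
$D_0\times S_0$. We denote its preimages in $\L$ and $\Delta$ by $\L(D_0,S_0)$
and $\Delta(D_0,S_0)$.

\section{Monomial and non-monomial subgroups of $\Delta$}
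\label{secsub}

The goal of this section is to show that $\Delta(1,S)$ is not an M-group,
whereas the other groups $\Delta(D_0,S_0)$ that we shall meet are.

\begin{thm}
\label{good}
Suppose that $S_0\neq S$, or $D_0=D$, or $D_0$ is generated by a reflection.
Then $\Delta(D_0,S_0)$ is an M-group.
\end{thm}

\noindent{\it Proof.} Write $\L_0=\L(D_0,S_0)=Q\rtimes(P_0\times S_0)$, where
$P_0$ is the preimage of $D_0$ in $P$. Let $\chi$ be an irreducible character of
$E\rtimes\L_0$ with $\e\e'$ in its kernel. We must show that $\chi$ is
monomial.

If $\e\in\ker\chi$, then $\chi$ is a character of $V\rtimes\L_0$, which is an
M-group by Corollary \ref{little}. Otherwise Theorem \ref{weil}(a) gives
$\chi=\Omega|_{E\L_0}\,\psi$, where $\psi\in\Irr(\L_0)$. Since $\e\e'$ lies in
the kernel of $\chi$ and $\e'$ in that of $\Omega$, we have
\begin{equation}
\label{minus}
\psi(\e')=-\psi(1).
\end{equation}
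By Theorem \ref{weil}(b), it suffices to show that $\psi$ is induced from a
subgroup that stabilizes a Lagrangian in each of $V_1$ and $V_2$.

Let $\alpha=(\alpha_1,\alpha_2)\in\Irr(Q_1\times Q_2)$ lie under $\psi$. Then
$\psi$ is induced from the stabilizer of $\alpha$ in $\L_0$, which has the form
$\L_\alpha=Q\rtimes(P_\alpha\times S_\alpha)$ with $P_\alpha\subseteq P_0$ and
$S_\alpha\subseteq S_0$. Since $s_i$ fixes no non-trivial character of
$Q_{i'}$,
\begin{equation}
\label{fix}
s_i\in S_\alpha\ \text{ implies }\ \alpha_{i'}=1.
\end{equation}
Observe also that if $s_i\notin S_\alpha$, then $S_\alpha$ is contained in
$\langle s_i^ns_{i'}\rangle$ for some $n$. The element $s_i^ns_{i'}$ acts on
$V_i$ as $\sigma^n\varphi$, so Lemma \ref{lag}(b) yields:
\begin{equation}
\label{real}
\text{if }s_i\notin S_\alpha,\text{ then }\L_\alpha
\text{ stabilizes a Lagrangian of }V_i.
\end{equation}
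There are four cases.

\noindent$\bullet$ $S_\alpha$ contains neither $s_1$ nor $s_2$. Then
(\ref{real}) applies to both $V_1$ and $V_2$.

\noindent$\bullet$ $S_\alpha=\langle s_i\rangle$ and $\alpha\neq 1$. By
(\ref{real}), $\L_\alpha$ stabilizes a Lagrangian of $V_{i'}$. By (\ref{fix}),
$\alpha_i$ is non-trivial on one of the three factors of $Q_i$, say the $j$-th.
No element of $P_\alpha$ can invert this factor, so $\pi_i(g)_j=0$ for all
$g\in P_\alpha$. By Lemma \ref{lag}(a), $\L_\alpha$ stabilizes a Lagrangian of
$V_i$ as well.

\noindent$\bullet$ $S_\alpha=\langle s_i\rangle$ and $\alpha=1$. Now
$\L_\alpha=\L_0$, and this group stabilizes a Lagrangian of $V_{i'}$ by
(\ref{real}). Moreover, $\psi$ is a character of $P_0\times S_0$. In view of
(\ref{relv}) and (\ref{minus}), Lemma \ref{twist} applies with $k=v_{i'}$ and
$\mu=b_i$. Thus $\psi$ is induced from the subgroup of $\L_0$ where $b_i$
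vanishes. By Lemma \ref{lag}(a), with $j=3$, this subgroup stabilizes a
Lagrangian of $V_i$.

\noindent$\bullet$ $S_\alpha=S$. Then $\alpha=1$ by (\ref{fix}), so $\psi$ is a
character of $P_0\times S$. By hypothesis, $D_0$ is either $D$ or the group
generated by a reflection. We claim that Lemma \ref{twist} applies with
$\mu=a_j$ for some $j\in\{1,2\}$.

Suppose first that $D_0=\langle t\rangle$, where $t$ is a reflection. There is
exactly one $j$ such that $\delta_j(t)=1$. By (\ref{relt}) we have
$tgt^{-1}=(\e')^{a_j(g)}g$ for all $g\in P_0$, and by (\ref{minus}) we may take
$k=t$.

Suppose next that $D_0=D$, and let $t=\mathrm{diag}(1,-1)$. Then (\ref{relt})
reads
$$
tgt^{-1}=(\e')^{a_1(g)}\iota^{\,\delta_2(d(g))}g,\quad g\in P.
$$
The central involution $\iota$ acts as a scalar $\pm 1$ in a representation
affording $\psi$. If this scalar is 1, take $k=t$. If it is $-1$, take
$k=u_2t$ and use (\ref{relu}). Either way, the claim holds with $j=1$.

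It follows that $\psi$ is induced from the subgroup of $\L_0$ where $a_j$
vanishes. As $a_j$ is the $j$-th coordinate of both $\pi_1$ and $\pi_2$, Lemma
\ref{lag}(a) shows that this subgroup stabilizes a Lagrangian in each of $V_1$
and $V_2$.\qed

\begin{thm}
\label{bad}
The group $\Delta(1,S)$ has a non-monomial irreducible character of degree
$2^{49}$.
\end{thm}

\noindent{\it Proof.} Write $\L_0=\L(1,S)=Q\rtimes(P_0\times S)$ and
$\Gamma=E\rtimes\L_0$. Here
$$
P_0=\langle u_1\rangle\times\langle u_2\rangle\times\langle v_1,v_2\rangle,
$$
where $\langle v_1,v_2\rangle$ is dihedral of order 8 with center
$\langle\e'\rangle$. Thus $P_0$ has commutator subgroup $\langle\e'\rangle$ and
center $\langle\e',u_1,u_2\rangle$. It has an irreducible character $\psi$ of
degree 2, and $\psi(\e')=-2$. We view $\psi$ as a character of $\L_0$ trivial on
$QS$. Then $\chi=\Omega|_\Gamma\,\psi$ is irreducible of degree $2^{49}$. It has
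$\e\e'$ in its kernel, so it is a character of $\Delta(1,S)$.

Suppose, if possible, that $\chi=\ind_M^\Gamma\nu$ with $\nu$ linear. Then $M$
contains $\e$ and $\e'$, and $\nu(\e)=\nu(\e')=-1$. The index $[\Gamma:M]=2^{49}$
is a power of 2 and $\Gamma$ is solvable. By Hall's theorem we may therefore
replace $M$ by a conjugate and assume that it contains the Hall $2'$-subgroup
$QS$.

The group $(M\cap E)Q=M\cap EQ$ is normal in $M$ and has $Q$ as a Sylow
7-subgroup. Since $Q$ has no non-zero fixed points in $V$, the normalizer of
$Q$ in $\Gamma$ is $\langle\e\rangle\times\L_0$. The Frattini argument now gives
$M=(M\cap E)(M\cap\L_0)$. As $QS\subseteq M$, we infer
\begin{equation}
\label{index}
[E:M\cap E]\,[P_0:M\cap P_0]=2^{49}.
\end{equation}

Because $\nu$ is linear, neither $\e$ nor $\e'$ is a commutator in $M$. Hence
the image $L$ of $M\cap E$ in $V$ is totally isotropic, and $M\cap P_0$ is
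abelian. The two factors in (\ref{index}) are therefore at least $2^{48}$ and 2,
respectively, and equality must hold in both cases. Thus $L$ is a Lagrangian,
and $M\cap P_0$ is an abelian subgroup of index 2 in $P_0$.

Such a subgroup properly contains the center of $P_0$. So it contains $u_1$,
$u_2$ and an element on which $b_i$ takes the value 1 for some $i$. Multiplying
this element by $u_1$ and $u_2$ as needed, we obtain $g\in M\cap P_0$ such that
$$
\pi_i(g)=(1,1,1).
$$
Now $L$ is stable under $M$. Since $Q_1$ has odd order, centralizes $V_2$ and
has no non-zero fixed points in $V_1$, we have
$L=(L\cap V_1)\oplus(L\cap V_2)$. Each summand is totally isotropic, so by
dimension each is a Lagrangian. In particular, $L\cap V_i$ is a non-zero totally
isotropic subspace of $V_i$ stable under $Q_i$, $s_i$ and $g$. These act on
$V_i$ as $Q_0$, $\sigma$ and $\tau_{(1,1,1)}$, which contradicts Lemma
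\ref{lag}(c).\qed

\section{The group $N$}
\label{secN}

We next construct a group in which $\Delta(1,S)$ arises from Clifford theory,
but only over characters that are non-trivial on a central subgroup of order 3.

Let $F=F_3^2$, with the usual dot product, which is preserved by $D$. The
non-zero vectors of $F$ form two $D$-orbits of size 4, and each of these vectors
is fixed by a reflection. Thus:
\begin{equation}
\label{refl}
\text{the stabilizer in $D$ of a vector of $F$ is $D$ or is generated by a
reflection.}
\end{equation}

Let $W=F^4$, with elements $x=(x_0,x_1,x_2,x_3)$. We let $D$ act diagonally on
$W$, and set
$$
s_1x=(x_0,\,x_1+x_0,\,x_2+x_1,\,x_3),\qquad
s_2x=(x_0,\,x_1,\,x_2,\,x_3+x_0).
$$
These two maps commute with each other and with $D$. They have order 3, as
$(s_i-1)^3=0$. So $D\times S$ acts on $W$, and it preserves the alternating form
$$
\beta(x,x')=x_0\cdot x_1'-x_1\cdot x_0'.
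$$
Let $R=H(\beta)$, a group of order $3^9$. Then $\Delta$ acts on $R$ through
$D\times S$, and we define
$$
N=R\rtimes\Delta,\qquad N_0=R\rtimes\Delta(D,\langle s_2\rangle).
$$
Note that $N_0$ is a normal subgroup of index 3 in $N$. The element
$z_0=(1,0)$ of $R$ generates a central subgroup $Z$ of $N$ of order 3, which is
contained in $N_0$.

\begin{prop}
\label{quot}
$N/Z$ and $N_0/Z$ are M-groups.
\end{prop}

\noindent{\it Proof.} We have $N/Z=W\rtimes\Delta$. A linear character of $W$
has the form
$$
x\mapsto\zeta^{\xi_0\cdot x_0+\xi_1\cdot x_1+\xi_2\cdot x_2+\xi_3\cdot x_3},
\quad \xi_j\in F.
$$
Let $\Delta(D_0,S_0)$ be its stabilizer in $\Delta$. The character is fixed by
$s_1$ if and only if $\xi_1=\xi_2=0$, and by $s_2$ if and only if $\xi_3=0$.
Hence either $S_0\neq S$, or $D_0$ is the stabilizer of the single vector
$\xi_0$. By (\ref{refl}) and Theorem \ref{good}, $\Delta(D_0,S_0)$ is an M-group
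in both cases. Thus $N/Z$ is an M-group by Corollary \ref{little}. The same
argument applies to $N_0/Z$, where we always have $S_0\neq S$.\qed

\medskip

To study the remaining characters we use the subgroup
$$
A=\{(c,x)\in R\,|\,x_0=0\}.
$$
It is normal in $N$, and it is elementary abelian since $\beta(x,x')=0$ whenever
$x_0=x_0'=0$. Its linear characters that are non-trivial on $Z$ are given by
\begin{equation}
\label{lam}
\l(c,x)=\zeta^{nc+\xi_1\cdot x_1+\xi_2\cdot x_2+\xi_3\cdot x_3},
\quad n=\pm 1,\ \xi_j\in F.
\end{equation}

\begin{lem}
\label{stab}
Let $\l$ be as in (\ref{lam}), let $I$ be its stabilizer in $N$, and let $D_\l$
be the subgroup of $D$ fixing both $\xi_2$ and $\xi_3$. Then:

(a) The $R$-orbit of $\l$ consists of the nine characters with the same
$n,\xi_2,\xi_3$.

(b) $I\cap R=A$, and the projection $N\to\Delta$ induces an isomorphism from
$I/A$ onto $\Delta(D_\l,S)$.
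\end{lem}

\noindent{\it Proof.} By (\ref{conj}), for $(a,w)\in R$ and $(c,x)\in A$ we have
\begin{equation}
\label{conjR}
(a,w)(c,x)(a,w)^{-1}=(c+2\beta(w,x),x)=(c-w_0\cdot x_1,x).
\end{equation}
Composing $\l$ with this map replaces $\xi_1$ by $\xi_1-nw_0$ and changes nothing
else. This proves (a) and shows that $I\cap R=A$. The image of $I$ in $\Delta$ is
the stabilizer of the $R$-orbit of $\l$. By (a), this orbit is determined by the
restriction of $\l$ to the subgroup where $x_0=x_1=0$. Since $S$ centralizes that
subgroup, the stabilizer of the orbit is $\Delta(D_\l,S)$.\qed

\begin{prop}
\label{sub}
$N_0$ is an M-group.
\end{prop}

\noindent{\it Proof.} By Proposition \ref{quot} we need only consider an
irreducible character lying over some $\l$ as in (\ref{lam}). By Lemma
\ref{stab}(a) we may assume that $\xi_1=0$. Then $D_\l$ fixes $\l$, and so does
$s_2$, which centralizes $A$. By Lemma \ref{stab}(b), the stabilizer of $\l$ in
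$N_0$ is $A\rtimes\Delta(D_\l,\langle s_2\rangle)$. Thus $\l$ extends to its
stabilizer, and the result follows from Lemma \ref{cliff} and Theorem
\ref{good}.\qed

\begin{prop}
\label{notM}
$N$ has a non-monomial irreducible character of degree $9\cdot 2^{52}$.
\end{prop}

\noindent{\it Proof.} Take $\l$ as in (\ref{lam}), with
$$
n=1,\quad \xi_1=0,\quad \xi_2=(1,0),\quad \xi_3=(0,1),
$$
and let $I$ be its stabilizer in $N$. Here $D_\l=1$. By Lemma \ref{stab} we have
$I/A\cong\Delta(1,S)$ and $[N:I]=[R:A]\,|D|=72$. In view of Lemma \ref{cliff} and
Theorem \ref{bad}, it suffices to show that $\l$ extends to $I$.

The subgroup $\Delta(1,1)$ is normal in $N$, centralizes $R$ and meets it
trivially. We may therefore work in $N/\Delta(1,1)=R\rtimes(D\times S)$, where the
image $\overline I$ of $I$ satisfies $\overline I/A\cong S$. We already know that
$s_2\in\overline I$. Let
$$
w=(\xi_2,0,0,0)\in W,\qquad g=(0,w)s_1.
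$$
For $(c,x)\in A$, formula (\ref{conjR}) gives
$$
g(c,x)g^{-1}=\big(c-\xi_2\cdot x_1,\ (0,x_1,x_2+x_1,x_3)\big).
$$
The value of $\l$ on this element is $\l(c,x)$. Thus $g\in\overline I$, and
$\overline I$ is generated by $A$, $g$ and $s_2$. Furthermore,
$$
s_2gs_2^{-1}g^{-1}=(0,s_2w)(0,-w)=\big(0,(0,0,0,\xi_2)\big),
$$
which lies in $\ker\l$ because $\xi_3\cdot\xi_2=0$. As $A/\ker\l$ is central in
$\overline I/\ker\l$, the latter group is abelian. Hence $\l$ extends to
$\overline I$, and so to $I$.\qed

\section{Imbedding $N$ in an M-group}
\label{secfinal}

Let $\mu:N\to F_3^+$ be an epimorphism with kernel $N_0$. Since $z_0$ is central
in $N$ and $\mu(z_0)=0$, the map $g\mapsto z_0^{\mu(g)}g$ is an automorphism of
$N$ of order 3. Let
$$
G=N\rtimes\langle z\rangle,
$$
where $z$ has order 3 and acts on $N$ by this automorphism.

\begin{thm}
\label{main}
The group $G$ is an M-group of order $2^{104}\cdot 3^{12}\cdot 7^6$. Its normal
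subgroup $N$ has index $3$ and is not an M-group.
\end{thm}

\noindent{\it Proof.} We have $|G|=3\,|R|\,|\Delta|$, which is the stated order,
and $N$ is not an M-group by Proposition \ref{notM}.

The subgroup $Z$ is central in $G$. We extend $\mu$ to a homomorphism on $G$ by
setting $\mu(z)=0$. Then $\ker\mu=N_0\times\langle z\rangle$ and
\begin{equation}
\label{last}
zgz^{-1}=z_0^{\mu(g)}g,\quad g\in G.
\end{equation}
Let $\chi\in\Irr(G)$. If $Z\subseteq\ker\chi$, then $\chi$ is a character of
$G/Z\cong N/Z\times\langle z\rangle$, which is an M-group by Proposition
\ref{quot}. Otherwise $z_0$ acts as a primitive cube root of unity in a
representation affording $\chi$. By (\ref{last}) and Lemma \ref{twist}, $\chi$ is
then induced from $N_0\times\langle z\rangle$, which is an M-group by Proposition
\ref{sub}. In either case $\chi$ is monomial.\qed

\begin{note}
{\rm The direct product of $G$ with a cyclic group of order $m$ is an M-group in
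which $N$ is normal of index $3m$. Thus every multiple of 3 occurs as the index
of a non-monomial normal subgroup of an M-group.}
\end{note}

\begin{note}
{\rm The non-monomial character of Proposition \ref{notM} is induced from a
subgroup of index 72 and has degree $9\cdot 2^{52}$. It is thus neither primitive
nor of odd prime power degree, in agreement with the theorems of Isaacs
\cite{I2} and Dade \cite{D2} recalled in the introduction.}
\end{note}

\end{document}
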